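\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Mm}{\mathrm{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm K}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal rate in prime number races]{The optimal rate of convergence in prime number races under effective linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

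\begin{abstract}
We study how fast the proportion of $y\le X$ with $\pi(e^y;q,a)>\pi(e^y;q,b)$ approaches its limit. Under the Generalized Riemann Hypothesis and an effective linear independence hypothesis $\mathrm{ELI}_A$, Bailleul, Hayani and Untrau obtained the rate $(\log X)^{-1/(4A)+o(1)}$. Under the same hypotheses we prove the bound $\varphi(q)^2(\log\log X)^{O(1)}(\log X)^{-1/A}$, and we do so for the Kolmogorov distance to the limiting distribution. By perturbing the zeros, we show that $\mathrm{ELI}_A$ and the Riemann--von Mangoldt formula can give no better exponent, either of $\log X$ or of $\varphi(q)$. We also sharpen the conditional bounds for generalized Skewes' numbers. The main tool is a decomposition of arbitrary trigonometric sums, obtained from the Erd\H os--Ko--Rado theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chebyshev's bias}

Let $q\ge3$, let $a,b$ be distinct invertible classes modulo $q$, and let $\pi(x;q,a)$ count the primes $p\le x$ in the class $a$. Rubinstein and Sarnak \cite{RS} showed that
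\[
\mathcal P_{q;a,b}=\{x\ge2:\ \pi(x;q,a)>\pi(x;q,b)\}
\]
has a logarithmic density $\delta_{q;a,b}\in(0,1)$, which is less than $\frac12$ when $a$ is a square and $b$ is not. They assumed the Generalized Riemann Hypothesis (GRH) and the linear independence over $\mathbf Q$ of the non-negative ordinates of the zeros. A proof of GRH has recently been announced (see \cite{Liu}). We do not rely on it, and we keep GRH among our hypotheses.

More generally, a race is given by a non-zero function $t\colon(\Zz/q\Zz)^\times\to\Rr$ of mean zero. Write $t=\sum_\chi\widehat t(\chi)\chi$ and
\[
\pi(x;t)=\sum_{p\le x,\ p\nmid q}t(p),\qquad E(y)=ye^{-y/2}\pi(e^y;t).
\]
The race above corresponds to $t_{a,b}=\varphi(q)(\ind_{\{a\}}-\ind_{\{b\}})$. The race between quadratic residues and nonresidues corresponds to the sum $t_{R,NR}$ of the non-principal real characters.

Let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates, with multiplicity, of the non-trivial zeros of the $L(s,\chi)$ with $\widehat t(\chi)\ne0$, and let $\chi_n$ be the character attached to $\gamma_n$. Under GRH, the function $E$ has the almost periodic expansion
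\begin{equation}\label{eq:series}
\kappa+\Re\sum_{n\ge1}\beta_ne^{i\gamma_ny},\qquad \beta_n=-\frac{2\widehat t(\chi_n)}{\frac12+i\gamma_n},
\end{equation}
with a constant $\kappa$ recalled in \eqref{eq:kappa}. We write $\mu_X$ for the law of $E(y)$ when $y$ is uniform in $[\log2,X]$. We write $\mu$ for the law of $\kappa+\sum_n|\beta_n|\cos\theta_n$, where the $\theta_n$ are independent and uniform in $[0,2\pi]$. Linear independence implies that $\mu_X$ tends to $\mu$, and the density of the race is then $\mu(0,\infty)$.

\subsection{Effective linear independence and generalized Skewes' numbers}

To make this convergence quantitative, Bailleul, Hayani and Untrau \cite{BHU} proposed the following hypothesis, modelled on those of Lamzouri \cite{La} and Ng \cite{Ng}. Let $N(T)$ be the number of $n$ with $\gamma_n\le T$.

\begin{conjecture}[$\mathrm{ELI}_A(t)$, {\cite[Conj.~4.1]{BHU}}]
Let $A>1$. If $T\ge T_A$ and $N=N(T)$, then
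\[
|\nu_1\gamma_1+\dots+\nu_N\gamma_N|\ge c_AN^{-N^A}
\]
for every non-zero $\nu\in\Zz^N$ with $\max|\nu_n|\le N$.
\end{conjecture}

As in \cite{BHU}, the constants $T_A$ and $c_A\in(0,1]$ are understood to depend only on $A$. Under GRH and $\mathrm{ELI}_A(t_{a,b})$, it is shown in \cite[Th.~1.4]{BHU} that, for $X$ large in terms of $q$,
\begin{equation}\label{eq:BHU}
\left|\frac1{X-\log2}\int_{\log2}^X\ind_{\mathcal P_{q;a,b}}(e^y)\,dy-\delta_{q;a,b}\right|\ll_A\varphi(q)^{\frac32}(\log q)^{\frac34+\frac1{4A}}\frac{\log\log X}{(\log X)^{1/(4A)}}.
\end{equation}
This is deduced from a bound with exponent $1/(2A)$ for the Wasserstein distance $\mathcal W_1(\mu_X,\mu)$. We know of no later improvement of either estimate.

The generalized Skewes' number of a race is $x(t)=\inf\{x\ge2:\pi(x;t)>0\}$; see Fiorilli \cite{Fi}. For our two races it is written $x_{q;a,b}$ and $x_{q;R,NR}$. Let $\varrho(q)$ be the number of real characters modulo $q$. The rates of \cite{BHU} lead to the conditional bounds \cite[Th.~1.5 and 1.6]{BHU}
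\begin{equation}\label{eq:BHUskewes}
\log\log\log x_{q;a,b}\ll_A\log\varphi(q),\qquad
\log\log\log x_{q;R,NR}\ll_A\frac{\varrho(q)}{\log\rad(q)}+\log\varrho(q),
\end{equation}
the second when $\varrho(q)/\log\rad(q)\to\infty$. For $a=1$, Schlage-Puchta \cite{SP} had earlier given an explicit bound under GRH alone.

\subsection{Overview of the results}

Our main result multiplies the exponent of $\log X$ in \eqref{eq:BHU} by four, under the same hypotheses. It holds for the Kolmogorov distance
\[
\dK(\sigma,\sigma')=\sup_{u\in\Rr}|\sigma(u,\infty)-\sigma'(u,\infty)|.
\]

\begin{theorem}\label{th:main}
Assume $\mathrm{GRH}$ and $\mathrm{ELI}_A(t_{a,b})$ for some $A>1$. Then, for all $X\ge16$,
\[
\left|\frac1{X-\log2}\int_{\log2}^X\ind_{\mathcal P_{q;a,b}}(e^y)\,dy-\delta_{q;a,b}\right|\le\dK(\mu_X,\mu)\ll_A\varphi(q)^2\,\frac{(\log\log X)^{201}}{(\log X)^{1/A}}.
\]
\end{theorem}

Since $\dK\le1$, the bound may be replaced by its square root, so it contains \eqref{eq:BHU} for every $q$ and $X$. We also obtain the exponent $1/A$ for $t_{R,NR}$ and for $\mathcal W_1$ (Corollary \ref{cor:rate}). We have not tried to optimize the power of $\log\log X$.

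Once the expansion \eqref{eq:series} is known, the proof uses only two facts about the zeros: $\mathrm{ELI}_A$ and the Riemann--von Mangoldt formula. The latter is unaffected by bounded displacements of the ordinates. The next theorem therefore shows that, apart from the power of $\log\log X$, nothing better follows from these two facts.

\begin{theorem}\label{th:sharp}
Let $A>1$ and $t=t_{a,b}$. There are positive numbers $\widetilde\gamma_n$ with $|\widetilde\gamma_n-\gamma_n|\le2$, satisfying $\mathrm{ELI}_A$ with constants depending only on $A$, and a sequence $X_j\to\infty$ with $\log\log X_1\ll_A\log q$, with the following properties. Let $\widetilde\mu_X$ and $\widetilde\mu$ be the law on $[\log 2,X]$ and the limiting law of the series \eqref{eq:series} formed with the $\widetilde\gamma_n$, and with the value of $\kappa$ that corresponds to no zero at $\frac12$.
\begin{enumerate}
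\item For all $j$ we have $\dK(\widetilde\mu_{X_j},\widetilde\mu)\gg\varphi(q)^2(\log X_j)^{-1/A}$.
\item If $q$ is large enough, $a$ is a square and $b$ is not, then
\[
(\log X_j)^{1/A}\,\bigl|\widetilde\mu_{X_j}(0,\infty)-\widetilde\mu(0,\infty)\bigr|\to\infty .
\]
\end{enumerate}
\end{theorem}

This is a statement about the hypothesis. For the true zeros the convergence may be faster. Finally, a short direct argument improves \eqref{eq:BHUskewes}.

\begin{theorem}\label{th:skewes}
Assume $\mathrm{GRH}$, and $\mathrm{ELI}_A$ for the race in question. Then
\[
\log\log x_{q;a,b}\ll_A(\varphi(q)\log q)^A\log q .
\]
Moreover, $\log\log\log x_{q;R,NR}\ll_A\log\varrho(q)$ whenever $\varrho(q)\ge\log\rad(q)$.
\end{theorem}

We describe the proof of Theorem \ref{th:main} for fixed $q$, ignoring powers of $\log\log X$. On $[0,X]$, the hypothesis controls only the zeros of height at most $T\approx(\log X)^{1/A}$. Split \eqref{eq:series} at that height as $\kappa+L+R$. The sum $R$ has mean square about $1/T$, so a method that treats it as an error term cannot go beyond $T^{-1/2}$. To reach $1/T$ we must show that $R$, whose frequencies may satisfy arbitrary approximate relations, cannot cancel the oscillation of $e^{i\xi L}$, for $\xi$ almost as large as $T$.

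We write $R=R_0+R'$, where $R_0$ is nearly invariant under a Bohr set of rank about $\xi$, and $R'$ has small exponential moments outside an exceptional set. The factor $e^{i\xi R'}$ can then be replaced by a short Taylor polynomial, while $e^{i\xi L}$ still oscillates along the Bohr set. The exceptional set may have measure $\xi/T$. However, on the part that first becomes exceptional at the frequency $\xi$, the law of $L+R$ is smooth down to the scale $1/\xi$. That part therefore contributes only $1/T$.

\subsection*{Organization of the paper}
Section \ref{sec:dec} contains the decomposition. In Section \ref{sec:kw} we deduce a general bound for the Kolmogorov distance. We apply it to prime number races in Section \ref{sec:races}, where Theorems \ref{th:main} and \ref{th:skewes} are proved. Theorem \ref{th:sharp} is proved in Section \ref{sec:sharp}.

\subsection*{Notations}
\begin{itemize}
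\item $\widehat\sigma(\xi)=\int e^{i\xi u}\,d\sigma(u)$ for a measure $\sigma$, and $J_0$ is the Bessel function. We use $|J_0(x)|\le1$ and $J_0(x)\ll|x|^{-1/2}$, as well as $0\le J_0(x)\le e^{-x^2/4}$ for $|x|\le1$.
\item $\|P\|_1$ is the sum of the moduli of the coefficients of an absolutely convergent trigonometric series $P$ with real frequencies. This norm is submultiplicative.
\item $\Mm_If$, or $\Mm f$, is the mean of $f$ over an interval $I$. We have $|\Mm_Ie^{i\omega y}|\le2/(|\omega||I|)$. For $|I|\ge1$, majorizing unit intervals by a Fej\'er kernel gives the standard bound
\begin{equation}\label{eq:ms}
\Mm_I\Bigl|\sum_nc_ne^{i\omega_ny}\Bigr|^2\ll\sum_{j\ge0}\Bigl(\sum_{j\le|\omega_n|<j+1}|c_n|\Bigr)^2 .
\end{equation}
\item Real numbers $\omega_n$ are \emph{$(r,\Delta)$-independent} if $|\sum\nu_n\omega_n|\ge\Delta$ for all integers $\nu_n$ with $0<\sum|\nu_n|\le r$.
\end{itemize}

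\section{A decomposition of trigonometric sums}\label{sec:dec}

No independence is assumed in this section. Dissociated sets, Riesz products and Bohr sets are used as in the work of Chang \cite{Ch}. Counting relations inside a random sample of frequencies goes back to Bateman--Katz \cite{BK} and Bloom \cite{Bl}, and inequality \eqref{eq:defect} below is an analogue of Samorodnitsky's bound for binary codes \cite{Sa}. The use of a second, larger sample was suggested by the argument of Park and Pham \cite{PP}.

\subsection{Two probabilistic lemmas}

\begin{lemma}\label{lem:poisson}
Let $f\colon\Zz_{\ge0}^n\to\Rr$ increase by an amount in $[0,1]$ whenever one coordinate increases by $1$. Let $\Ee_u$ be the expectation for independent Poisson coordinates with means $u=(u_1,\dots,u_n)$. Then $\Ee_u2^f\le2^{\Ee_{2u}f}$.
\end{lemma}

\begin{proof}
Let $n=1$, and let $\Ee'$ be the expectation for the Poisson law of mean $u$ reweighted by $2^f/\Ee_u2^f$. Since $\Ee'2^{-f}=1/\Ee_u2^f$, Jensen's inequality gives $\Ee_u2^f\le2^{\Ee'f}$. The density of the reweighted law with respect to the Poisson law of mean $2u$ is proportional to $2^{f(v)-v}$, which is non-increasing in $v$. As $f$ is non-decreasing, $\Ee'f\le\Ee_{2u}f$. Averaging over one coordinate preserves the hypothesis in the others, so the general case follows by induction.
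\end{proof}

A family of sets is \emph{$2$-intersecting} if any two members, equal or not, share at least two elements. Wilson's form of the Erd\H os--Ko--Rado theorem \cite{Wi} states that a $2$-intersecting family of $r$-subsets of an $n$-set has at most $\binom{n-2}{r-2}$ members if $n\ge3(r-1)$. We need the following known consequence (see \cite{Fr}).

\begin{lemma}\label{lem:ekr}
Select each element of a finite set independently with probability $p\in(0,\frac13]$. The selected subset lies in a given $2$-intersecting family with probability at most $p^2$.
\end{lemma}

\begin{proof}
Enlarge the ground set to $n$ elements. Apply Wilson's theorem to the subsets of size $\lfloor pn\rfloor$ whose trace on the original set lies in the family, and let $n\to\infty$.
\end{proof}

\subsection{The decomposition}

\begin{proposition}\label{prop:dec}
Let $R(y)=\Re\sum_{n\in\mathcal I}c_ne^{i\gamma_ny}$ be a finite sum with arbitrary frequencies $\gamma_n>0$. Let $k,\ell\ge1$ and $0<\delta\le1$, and let $d,D$ be integers with $18k\ell\le d\le D$. Assume that
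\[
\sum_n|c_n|\le\ell,\qquad\max_n|c_n|\le1/D,\qquad Y:=X^{1/4}\ge\max(1/\delta,2e^{\ell D}).
\]
Then $R$ splits into two subsums $R_0$ and $R'$, and there are a trigonometric polynomial $Q\ge0$ and a set $\mathcal B\subset[-Y,Y]$ of measure at least $Y(\delta/8)^{2d}$, such that the following holds.
\begin{enumerate}
\item For all $y\in\Rr$ and $\tau\in\mathcal B$,
\[
|R_0(y+\tau)-R_0(y)|\le13\ell d^2\delta,\qquad|Q(y+\tau)-Q(y)|\le16\ell d\delta/D .
\]
\item We have $\|Q\|_1\le2\ell/D$. On every interval of length $X$,
\[
\Mm Q\ll\sum_{j\ge0}\Bigl(\sum_{j\le\gamma_n<j+1}|c_n|\Bigr)^2 .
\]
\item On every interval of length $X$, and for every $\theta\ge0$,
\[
\Mm\bigl(\ind_{Q\le\theta}\,e^{k|R'|/2}\bigr)\ll\exp\Bigl(\frac{216k^3\ell^3}{d^2}+\frac{4k^2\ell}D+\frac{4k^2\ell^2D^2\theta}{d^2}\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=X^{-1/2}$, so that $\eta Y\le\delta$ and $\eta X\ge4e^{\ell D}$. The \emph{weight} of a set of indices is the sum of the corresponding $|c_n|$. In a multiset $S$ of indices, copies of the same index count as distinct points. Consider the sums $\sum_{x\in S}\epsilon_x\gamma_x$ with $\epsilon_x\in\{0,\pm1\}$. We write $\langle S\rangle$ for the set of real numbers at distance at most $\eta$ from one of them. We call $S$ \emph{dissociated} if each sum with $\epsilon\ne0$ has modulus greater than $\eta$. A \emph{sample of intensity $u$} is a random multiset in which the multiplicities of the indices $n$ are independent Poisson variables with means $u|c_n|$.

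\smallskip
\emph{Step 1: choice of a set $B$.}
Let $p=6k\ell/d\le\frac13$, and let $W'$ be a sample of intensity $2k/p$. Put each of its points independently in $W$ with probability $p$, and in $B$ otherwise. Then $W$ is a sample of intensity $2k$, it is independent of $B$, and $\Ee|B|\le d/3$. For $n\in\mathcal I$, let $\mathcal E_n$ be the event
\[
\gamma_n\in\langle W\rangle,\qquad\gamma_n\notin\langle B\rangle,\qquad\gamma_n\notin\langle B\cup\{x\}\rangle\ \text{ for all }x\in W .
\]
Given $W'$, the subsets $W\subset W'$ for which $\mathcal E_n$ holds form a $2$-intersecting family. Indeed, if two of them had $|W_1\cap W_2|\le1$, then $W_2$ would lie in $W'\setminus W_1$, or in $(W'\setminus W_1)\cup\{x\}$ for some $x\in W_1$. As $\gamma_n\in\langle W_2\rangle$, this contradicts $\mathcal E_n$ for $W_1$.

Lemma \ref{lem:ekr} gives $\Pp(\mathcal E_n)\le p^2$. By two applications of Markov's inequality, we can fix $B$ such that
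\begin{equation}\label{eq:B}
|B|\le d,\qquad\sum_n|c_n|\,\Pp(\mathcal E_n\mid B)\le3\ell p^2 .
\end{equation}

Call $n$ and $x$ \emph{neighbours} if $\gamma_n-\gamma_x$ or $\gamma_n+\gamma_x$ lies in $\langle B\rangle$. This relation is reflexive and symmetric. An index $n$ with $\gamma_n\notin\langle B\rangle$ is \emph{light} if its neighbours have total weight less than $1/D$, and \emph{heavy} otherwise.

\smallskip
\emph{Step 2: the light indices.}
Let $R_1$ be the subsum over the light indices. Let $\df(S)$ be the least number of points whose removal makes $S$ dissociated. Adding a point to $S$ raises $\df(S)$ by $0$ or $1$.

Expand $e^{\pm kR_1}$ as a product of exponential series, one for each of the frequencies $\gamma_n$ and $-\gamma_n$. The terms are indexed by integers $\nu_n^+,\nu_n^-\ge0$. Such a term has frequency $\sum(\nu_n^+-\nu_n^-)\gamma_n$, and its coefficient has modulus
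\[
\prod_n\frac{(k|c_n|/2)^{\nu_n^++\nu_n^-}}{\nu_n^+!\,\nu_n^-!}.
\]
The terms whose frequency lies outside $[-\eta/2,\eta/2]$ contribute at most $4e^{k\ell}/(\eta X)\le1$ to the mean.

To bound the others, let $S$ be the light part of a sample of intensity $k$, and give its points independent uniform signs. A Poisson variable $Z$ of mean $u$ satisfies $\Ee\binom Z\nu=u^\nu/\nu!$. Hence the sum of the moduli of the remaining coefficients equals the expected number of subsets of $S$ whose signed frequencies have their sum in $[-\eta/2,\eta/2]$. The symmetric difference of two distinct such subsets is not dissociated, so there are at most $2^{\df(S)}$ of them. If $W_{\rm light}$ is the light part of $W$, Lemma \ref{lem:poisson} now gives
\begin{equation}\label{eq:defect}
\Mm e^{\pm kR_1}\le1+2^{\Ee\df(W_{\rm light})}.
\end{equation}

Removing from $W_{\rm light}$ all the points $x$ with $\gamma_x\in\langle W\setminus\{x\}\rangle$ leaves a dissociated multiset. By the Poisson identity $\Ee(Zg(Z-1))=u\,\Ee g(Z)$, it follows that
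\[
\Ee\df(W_{\rm light})\le\sum_{n\text{ light}}2k|c_n|\,\Pp(\gamma_n\in\langle W\rangle).
\]
If $n$ is light and $\gamma_n\in\langle W\rangle$, then either $\mathcal E_n$ holds or $W$ contains a neighbour of $n$. The second event has probability at most $2k/D$. So \eqref{eq:B} yields
\begin{equation}\label{eq:light}
\Ee\df(W_{\rm light})\le6k\ell p^2+\frac{4k^2\ell}D=\frac{216k^3\ell^3}{d^2}+\frac{4k^2\ell}D .
\end{equation}

\smallskip
\emph{Step 3: the heavy indices and the polynomial $Q$.}
Choose a maximal set of heavy indices with pairwise disjoint neighbourhoods. It has at most $\ell D$ elements. Assign each heavy index to one of these elements with which it shares a neighbour. Split each of the resulting groups into \emph{classes} of weight at most $2/D$, all but at most one of which have weight at least $1/D$.

There are at most $2\ell D$ classes. For each class $C$ there are a real number $\omega_C$ and signs $\epsilon_n$ such that
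\begin{equation}\label{eq:class}
\epsilon_n\gamma_n-\omega_C\in\langle B\rangle+\langle B\rangle\qquad(n\in C).
\end{equation}
Let $c_n'=c_n$ if $\epsilon_n=1$ and $c_n'=\overline{c_n}$ otherwise, and put
\[
P_C(y)=\sum_{n\in C}c_n'e^{i\epsilon_n\gamma_ny},\qquad Q=\sum_C|P_C|^2 .
\]
The class $C$ contributes $\Re P_C$ to $R$. Assertion (2) follows from the bound on the weights, and from \eqref{eq:ms} applied to each $P_C$.

\smallskip
\emph{Step 4: free families.}
Call a family of classes \emph{free} if every choice of one index from each class is dissociated. Remove disjoint free families $\Gamma_1,\dots,\Gamma_G$ of exactly $d$ classes for as long as possible, so that $G\le2\ell D/d$. Let $R_2$ be the subsum over the removed classes.

Suppose that $G\ge1$, and let $u=\pm kG$. Then $|uP_C|\le4k\ell/d\le\frac12$. Since $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$, we have for each $g$
\[
\exp\Bigl(u\sum_{C\in\Gamma_g}\Re P_C-u^2Q\Bigr)\le\prod_{C\in\Gamma_g}(1+u\Re P_C).
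\]
In the expansion of this product, every term other than $1$ has a frequency of modulus greater than $\eta$. Its mean is therefore at most $1+2e^{|u|\ell}/(\eta X)\le2$. Averaging over $g$ and using the convexity of the exponential, we obtain
\[
\Mm\bigl(\ind_{Q\le\theta}\,e^{\pm kR_2}\bigr)\le2e^{k^2G^2\theta}.
\]
This also holds if $G=0$. Put $R'=R_1+R_2$. Since $e^{k|R'|/2}\le e^{k|R_1|}+e^{k|R_2|}$, the last bound, \eqref{eq:defect} and \eqref{eq:light} give (3).

\smallskip
\emph{Step 5: almost periods.}
The sum $R_0=R-R'$ runs over the indices with $\gamma_n\in\langle B\rangle$ and over the classes that were not removed. Let $\Gamma_0$ be a maximal free family among these classes, so that $|\Gamma_0|<d$. Let $\mathcal B$ be the set of $\tau\in[-Y,Y]$ such that $|e^{i\omega\tau}-1|\le\delta$ for $\omega=\gamma_x$ with $x\in B$, and for $\omega=\omega_C$ with $C\in\Gamma_0$. There are at most $2d$ conditions. Cutting the circle into $\lceil2\pi/\delta\rceil$ equal arcs and applying the pigeonhole principle on $[0,Y]$ gives $|\mathcal B|\ge Y(\delta/8)^{2d}$.

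The function $[\omega]=\sup_{\tau\in\mathcal B}|e^{i\omega\tau}-1|$ is even and subadditive, and it is at most $\delta$ on $[-\eta,\eta]$. It is thus at most $2d\delta$ on $\langle B\rangle$, and at most $4d\delta$ at the numbers \eqref{eq:class}. Hence $|P_C(y+\tau)-e^{i\omega_C\tau}P_C(y)|$ is at most $4d\delta$ times the weight of $C$. This gives the bound for $Q$ in (1).

We also get $[\gamma_n]\le5d\delta$ on the classes of $\Gamma_0$. If $C$ is another class that was not removed, then $\Gamma_0\cup\{C\}$ is not free, and a relation showing this must involve an index $n\in C$. That index satisfies $[\gamma_n]\le5d^2\delta$. By \eqref{eq:class}, $[\gamma_n]\le13d^2\delta$ throughout $C$. This gives the bound for $R_0$.
\end{proof}

\section{A quantitative Kronecker--Weyl theorem for the Kolmogorov distance}\label{sec:kw}

\subsection{Statement and tools}

In this section the $\gamma_n$ are arbitrary positive numbers. Let $m,N,\ell$ be positive integers with $\ell\ge\max(10^4,\log N)$, and let $T\ge1$ and $0<\Delta\le1$. We consider a finite sum
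\[
F(y)=\Re\sum_nc_ne^{i\gamma_ny}
\]
with at least $N$ terms, in which $\gamma_n\le T$ if and only if $n\le N$. We assume the following.
\begin{itemize}
\item[(H1)] $\sum_n|c_n|\le\ell$, and $\sum_{j\le\gamma_n<j+1}|c_n|\le\ell/(j+1)$ for all integers $j\ge0$.
\item[(H2)] $N\le m\ell T$, and $|c_n|\le\ell/N$ for $n>N$.
\item[(H3)] For each integer $s\in[m\ell,N/\ell]$, at least $s$ indices $n\le N$ satisfy $1/(\ell s)\le|c_n|\le\ell/s$.
\item[(H4)] $\gamma_1,\dots,\gamma_N$ are $(N,\Delta)$-independent.
\end{itemize}

\begin{theorem}\label{th:kw}
Let $I$ be an interval of length $X\ge(e^{2N}/\Delta)^4$. Let $\sigma$ be the law on $I$ of a real function $F^*$ with $\Mm_I|F^*-F|\le N^{-3}$. Let $\sigma_\infty$ be the law of $\sum_{n\le N}|c_n|\cos\theta_n+Z$, where $Z$ is independent of the $\theta_n$, has mean zero, and has variance at most $\ell^2/T$. Then, with an absolute implied constant,
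\[
\dK(\sigma,\sigma_\infty)\ll m^2\ell^{100}/N .
\]
\end{theorem}

For the rest of the section we may assume that $N\ge m^2\ell^{100}$. Write $F=L+R$, where $L$ is the subsum over $n\le N$, and put
\[
\varepsilon=\ell^2/T\le m\ell^3/N,\qquad\Xi_0=\sqrt m\,\ell^{40}.
\]

We use Esseen's inequality \cite[Ch.~V, Th.~2]{Pe} in the following form. Let $\alpha$ be a finite positive measure, and let $\alpha'$ be a finite real measure of the same total mass, with a continuous density bounded in modulus by $K$. Then, for all $\Xi>0$,
\begin{equation}\label{eq:esseen}
\dK(\alpha,\alpha')\ll\int_{-\Xi}^\Xi\frac{|\widehat\alpha(\xi)-\widehat{\alpha'}(\xi)|}{|\xi|}\,d\xi+\frac K\Xi .
\end{equation}
We also use the method of moments, as in \cite[\S3]{La}.

\begin{lemma}\label{lem:moments}
Let $r\ge1$ be an integer, and let finitely many numbers $\omega_n$ be $(r,\Delta)$-independent. If $\sum|z_n|\le r/10$ and $\Delta|I|\ge e^{2r}$, then
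\[
\Mm_I\exp\Bigl(i\Re\sum_nz_ne^{i\omega_ny}\Bigr)=\prod_nJ_0(|z_n|)+O(e^{-r}).
\]
\end{lemma}

\begin{proof}
The product is the expectation of the same expression with $\omega_ny$ replaced by $\theta_n$. Truncating both exponentials before degree $r$ costs $O((r/10)^r/r!)=O(e^{-r})$. The two truncations have the same constant term. The other terms have expectation zero, and their means over $I$ add up to $O(e^{r/10}/(\Delta|I|))$.
\end{proof}

\subsection{Large frequencies}

\begin{proposition}\label{prop:high}
Let $\Xi_0\le\Xi\le N/\ell^{21}$. There is a trigonometric polynomial $Q_\Xi\ge0$ with
\[
\|Q_\Xi\|_1\le2\ell^{20},\qquad\Mm_IQ_\Xi\ll\ell^{37}\max(\Xi,m)\,\varepsilon,
\]
which has the following property. If a trigonometric series $w$ satisfies $0\le w\le e^{-Q_\Xi}$ on $\Rr$ and $\|w\|_1\le\exp(\ell^{22})$, then
\[
\Mm_I(we^{i\xi F})\ll N^{-3}\qquad(\Xi/2\le|\xi|\le\Xi).
\]
In the same range, $\widehat{\sigma_\infty}(\xi)\ll N^{-3}$.
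\end{proposition}

\begin{proof}
Take
\[
k=8\Xi,\quad d=\lceil\ell^{10}\max(k,m)\rceil,\quad D=\ell^8d,\quad\delta=N^{-10},\quad s=\ell^2d,\quad h=k^2/d .
\]
Then $d\le16N/\ell^{11}$, so $\ell D\le N$ and $m\ell\le s\le N/\ell$. Also $\ell^{30}\le h\le d$. Proposition \ref{prop:dec} applies to $R$, and we put $Q_\Xi=d\ell^{27}Q$. The two bounds on $Q_\Xi$ follow from assertion (2) and (H1). Assertion (3), with $\theta=1/(d\ell^{25})$, gives
\begin{equation}\label{eq:mgf}
\Mm\bigl(\ind_{Q_\Xi\le\ell^2}\,e^{k|R'|/2}\bigr)\ll\exp(224h/\ell^7)
\end{equation}
on every interval of length $X$. Below, $\tau$ and $\tau'$ are independent and uniform in $\mathcal B$.

\smallskip
\emph{Step 1: $L$ oscillates along $\mathcal B$.}
We claim that, uniformly for $\omega\in\Rr$,
\begin{equation}\label{eq:osc}
\Mm_I\bigl|\Ee_\tau e^{i\omega\tau+i\xi L(y+\tau)}\bigr|^2\ll\exp\Bigl(-\frac h{1024\,\ell^4}\Bigr).
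\end{equation}
Expand the square and apply Lemma \ref{lem:moments} with $r=N$. The left side is at most
\begin{equation}\label{eq:bessel}
\Ee_{\tau,\tau'}\prod_{n\le N}\Bigl|J_0\bigl(|\xi c_n|\,|e^{i\gamma_n\tau}-e^{i\gamma_n\tau'}|\bigr)\Bigr|+O(e^{-N}).
\end{equation}
Let $S$ be a set of $s$ indices given by (H3), and fix $\tau'$. By (H4), the product
\[
\prod_{n\in S}\bigl(1+\tfrac14\cos\gamma_n(\tau-\tau')\bigr)
\]
has mean at most $1+(5/4)^s/(\Delta Y)\le2$ over $\tau\in[-Y,Y]$. It is at least $e^{s/16}$ wherever $\sum_{n\in S}\cos\gamma_n(\tau-\tau')>s/2$. For $\tau$ uniform in $\mathcal B$, this last inequality therefore has probability at most $4(8/\delta)^{2d}e^{-s/16}\ll e^{-s/32}$.

When it fails, we have $\sum_{n\in S}|e^{i\gamma_n\tau}-e^{i\gamma_n\tau'}|^2\ge s$. For $n\in S$ the argument of $J_0$ in \eqref{eq:bessel} is at most $2\Xi\ell/s\le1$. The product in \eqref{eq:bessel} is then at most
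\[
\exp\Bigl(-\frac{\xi^2}{4\ell^2s}\Bigr)\le\exp\Bigl(-\frac h{1024\,\ell^4}\Bigr).
\]
This proves \eqref{eq:osc}. The same quantity bounds $\prod_{n\in S}J_0(|\xi c_n|)$, and hence $|\widehat{\sigma_\infty}(\xi)|$.

\smallskip
\emph{Step 2: removing $R$.}
Translating $I$ by $\tau$ changes $\Mm_I(we^{i\xi F})$ by $O(Y/X)$. By assertion (1) of Proposition \ref{prop:dec}, translation by $\tau$ changes $\xi R_0$ by $O(N^{-3})$ and $Q_\Xi$ by at most $1$. Let $\mathcal G=\{y:Q_\Xi(y)\le\ell^2-1\}$. For $y\notin\mathcal G$ we have $w(y+\tau)\le e^{2-\ell^2}\ll N^{-3}$. Hence
\begin{equation}\label{eq:shift}
\Mm_I(we^{i\xi F})=\Mm_I\Bigl(\ind_{\mathcal G}(y)\,e^{i\xi R_0(y)}\,\Ee_\tau\bigl(we^{i\xi R'}e^{i\xi L}\bigr)(y+\tau)\Bigr)+O(N^{-3}).
\end{equation}

Let $r=\lceil h/\ell^6\rceil$ and $\Pi=\sum_{j<r}(i\xi R')^j/j!$. Since $|\xi|\le k/8$,
\[
|e^{i\xi R'}-\Pi|\le|\xi R'|^r/r!\le4^{-r}e^{k|R'|/2}.
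\]
For $y\in\mathcal G$ we have $Q_\Xi(y+\tau)\le\ell^2$. By \eqref{eq:mgf} on the interval $I+\tau$, replacing $e^{i\xi R'}$ by $\Pi$ in \eqref{eq:shift} therefore costs $O((e/4)^r)=O(N^{-3})$.

Finally, $\|\Pi\|_1\le(1+\Xi\ell)^r\le e^{\ell r}$, so $\|w\Pi\|_1\le\exp(3h/\ell^5)$. Expand $w\Pi$ into exponentials, and apply the Cauchy--Schwarz inequality and \eqref{eq:osc} to each term. As $\ell\ge10^4$, the total is
\[
\ll\exp\Bigl(\frac{3h}{\ell^5}-\frac h{2048\,\ell^4}\Bigr)\le\exp(-h/\ell^5)\le N^{-3}.\qedhere
\]
\end{proof}

\subsection{Small frequencies}

\begin{lemma}\label{lem:low}
For $|\xi|\le2\Xi_0$ we have
\[
\widehat\sigma(\xi)-\widehat{\sigma_\infty}(\xi)\ll\xi^2\varepsilon+|\xi|N^{-3}+\min(e^{-N},\ell|\xi|).
\]
\end{lemma}

\begin{proof}
Let $P=\Re\sum_{n>N}c_ne^{i\gamma_ny}/(i\gamma_n)$, which is a primitive of $R$ with $|P|\le\ell$. By \eqref{eq:ms} and (H1),
\[
\Mm R^2\ll\varepsilon,\qquad\Mm P^2\ll\varepsilon T^{-2},\qquad\Mm(dL/dy)^2\ll\varepsilon T^2 .
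\]
Taylor's formula gives
\[
\widehat\sigma(\xi)=\Mm e^{i\xi L}+i\xi\,\Mm(Re^{i\xi L})+O(\xi^2\varepsilon+|\xi|N^{-3}).
\]
Integration by parts and the Cauchy--Schwarz inequality give $\Mm(Re^{i\xi L})\ll\ell/X+|\xi|\varepsilon$. The difference between $\Mm e^{i\xi L}$ and $\prod_{n\le N}J_0(|\xi c_n|)$ is $O(e^{-N})$ by Lemma \ref{lem:moments}, and is trivially $O(\ell|\xi|)$. It remains to note that $\Ee e^{i\xi Z}=1+O(\xi^2\varepsilon)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:kw}}

Let $\Xi_j=2^j\Xi_0$, and let $J$ be the largest integer with $\Xi_J\le N/\ell^{21}$. Then $1\le J\le2\ell$. Put $G_0=1$ and
\[
G_j=\exp(-Q_{\Xi_1}-\dots-Q_{\Xi_j}),\qquad w_j=G_j-G_{j+1}\quad(0\le j<J),\qquad w_J=G_J .
\]
The $w_j$ are non-negative and add up to $1$. They satisfy $\|w_j\|_1\le2\exp(4\ell^{21})\le\exp(\ell^{22})$, and $w_j\le e^{-Q_{\Xi_i}}$ for $1\le i\le j$.

Let $\sigma_j$ be the image under $F^*$ of the measure $w_j\,dy/X$ on $I$, so that $\sigma=\sum_{j=0}^J\sigma_j$. By Proposition \ref{prop:high},
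\begin{equation}\label{eq:pieces}
\widehat{\sigma_j}(\xi)\ll N^{-2}\qquad(\Xi_0<|\xi|\le\Xi_j).
\end{equation}
Also $\sigma_J(\Rr)\le1$, and $\sigma_j(\Rr)\le\Mm Q_{\Xi_{j+1}}\ll\ell^{37}\max(\Xi_j,m)\varepsilon$ for $j<J$.

Fix a smooth even function $0\le\Psi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For a finite positive measure $\alpha$, let $\alpha^\flat$ be the real measure with Fourier transform $\widehat\alpha(\xi)\Psi(\xi/\Xi_0)$. It has the same mass as $\alpha$, and its density is bounded by $\Xi_0\,\alpha(\Rr)$. Apply \eqref{eq:esseen} to $\sigma_j$ and $\sigma_j^\flat$ with $\Xi=\Xi_j$, use \eqref{eq:pieces}, and sum over $j$:
\[
\dK(\sigma,\sigma^\flat)\ll\frac{\ell^2}{N^2}+\sum_{j=0}^J\frac{\Xi_0}{\Xi_j}\sigma_j(\Rr)\ll\ell^{38}\max(\Xi_0,m)\,\varepsilon+\frac{\Xi_0\ell^{21}}N\ll\frac{m^2\ell^{81}}N .
\]
Next apply \eqref{eq:esseen} to $\sigma_\infty$ and $\sigma^\flat$ with $\Xi=\Xi_J$. Lemma \ref{lem:low} and the last assertion of Proposition \ref{prop:high} give
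\[
\dK(\sigma_\infty,\sigma^\flat)\ll\Xi_0^2\,\varepsilon+\frac{\Xi_0\ell^{21}}N\ll\frac{m^2\ell^{83}}N .
\]
The theorem follows from the triangle inequality.\qed

\section{Prime number races}\label{sec:races}

We return to the notation of the introduction, and put
\[
m=|\supp\widehat t\,|,\qquad\lambda=\sum_\chi|\widehat t(\chi)| .
\]
We call $t$ \emph{balanced} if $|\widehat t(\chi)|\le2$ for all $\chi$, and $|\widehat t(\chi)|\ge1$ for at least $m/3$ characters. The function $t_{R,NR}$ is balanced, with $m=\varrho(q)-1$. For $t_{a,b}$ we have $|\widehat t(\chi)|=|\chi(a)-\chi(b)|\le2$ and $\sum_\chi|\widehat t(\chi)|^2=2\varphi(q)$. So $t_{a,b}$ is balanced too, with $\varphi(q)/2\le m\le\varphi(q)$.

\subsection{Zeros and the explicit formula}

For a non-principal character $\chi$ of conductor $q_\chi$, the number of non-trivial zeros of $L(s,\chi)$ with ordinate in $(0,T]$ is
\begin{equation}\label{eq:RvM}
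\frac T{2\pi}\log\frac{q_\chi T}{2\pi e}+O(\log q_\chi T)\qquad(T\ge4).
\end{equation}
The number with ordinate in $[j,j+1]$ is $O(\log(q_\chi(j+2)))$ for $j\ge0$. See \cite[Ch.~10 and 14]{MV}. The constant in \eqref{eq:series} is
\begin{equation}\label{eq:kappa}
\kappa=-\sum_{\chi\text{ real}}\widehat t(\chi)-2\sum_\chi\widehat t(\chi)\ord_{s=1/2}L(s,\chi).
\end{equation}
We keep the second sum because $\mathrm{ELI}_A$ does not exclude zeros at $\frac12$. Let $E^{(U)}$ be the sum \eqref{eq:series} restricted to $\gamma_n\le U$. The next lemma is \cite[Lemma~5.6]{BHU}, a uniform version of \cite[Lemma~2.2]{RS}. The constant called $C(t_q)$ in \cite{BHU} is at most $\lambda(\log q)^2$.

\begin{lemma}\label{lem:trunc}
Assume $\mathrm{GRH}$. For $U\ge4$ and $X\ge\log U$,
\[
\frac1X\int_{\log2}^X|E(y)-E^{(U)}(y)|\,dy\ll\lambda(\log q)^2\Bigl(\frac{\log U}{\sqrt U}+\frac1{\sqrt X}\Bigr).
\]
\end{lemma}

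\subsection{Quantitative convergence to the limiting distribution}

The following statement requires the independence of only finitely many zeros. It can be combined with any effective form of linear independence.

\begin{theorem}\label{th:general}
Assume $\mathrm{GRH}$, and let $t$ be balanced. Let $T$ exceed a suitable absolute constant $T_0$, and let $N=N(T)$. If $\gamma_1,\dots,\gamma_N$ are $(N,\Delta)$-independent, with $0<\Delta\le1$, then for $X\ge1+(e^{2N}/\Delta)^4$ we have
\[
\dK(\mu_X,\mu)\ll\frac{m^2(\log qN)^{200}}N,\qquad\mathcal W_1(\mu_X,\mu)\ll\frac{m^3(\log qN)^{202}}N .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:RvM}, $T\le N\ll mT\log qT$. Let $U=N^8$ and $\ell=\lceil C(\log qN)^2\rceil$, with $C$ a large absolute constant. We apply Theorem \ref{th:kw} on $[\log2,X]$ with
\[
c_n=\beta_n/m,\quad F=(E^{(U)}-\kappa)/m,\quad F^*=(E-\kappa)/m,\quad Z=\sum_{n>N}|c_n|\cos\theta_n .
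\]
For the first bound we may assume that $N\ge m^2\ell^{100}$. Lemma \ref{lem:trunc} then gives $\Mm|F^*-F|\le N^{-3}$.

We have $\sum_{j\le\gamma_n<j+1}|c_n|\ll\log(q(j+2))/(j+1)$. This gives (H1) and the bound on the variance of $Z$. We also have $N\le m\ell T/4$, and $|c_n|\le4/(mT)$ for $n>N$, which gives (H2).

For (H3), put $H=s/m$, so that $\ell\le H\le T/4$. By \eqref{eq:RvM}, each character with $|\widehat t(\chi)|\ge1$ has at least $3H$ ordinates in $(H,2H]$. This provides at least $s$ indices $n\le N$ with $2/(3s)\le|c_n|\le4/s$. The first bound follows.

For the second, recall that $\mathcal W_1(\mu_X,\mu)=\int_\Rr|\mu_X(u,\infty)-\mu(u,\infty)|\,du$. The range $|u-\kappa|\le m\ell$ contributes at most $2m\ell\,\dK(\mu_X,\mu)$. By (H1), this range contains all values of $E^{(U)}$ and of its random model. The rest of the integral is therefore at most
\[
\Mm|E-E^{(U)}|+\Ee\Bigl|\sum_{\gamma_n>U}|\beta_n|\cos\theta_n\Bigr|\ll m\ell^2N^{-4}.\qedhere
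\]
\end{proof}

\begin{corollary}\label{cor:rate}
Assume $\mathrm{GRH}$ and $\mathrm{ELI}_A(t)$, with $t$ balanced. For all $X\ge16$,
\[
\dK(\mu_X,\mu)\ll_A m^2\,\frac{(\log q+\log\log X)^{201}}{(\log X)^{1/A}} .
\]
For fixed $q$, we also have $\mathcal W_1(\mu_X,\mu)\ll(\log\log X)^{203}(\log X)^{-1/A}$ as $X\to\infty$.
\end{corollary}

\begin{proof}
Let $N^*=c(\log X/\log\log X)^{1/A}$, with $c>0$ small in terms of $A$. The first bound is trivial unless $N^*$ exceeds $m\log q$ times a large constant depending on $A$. In that case \eqref{eq:RvM} provides $T>\max(T_0,T_A)$ such that $N=N(T)$ satisfies $N^*\ll N\le N^*$. With $\Delta=c_AN^{-N^A}$ we have $X\ge1+(e^{2N}/\Delta)^4$, and Theorem \ref{th:general} gives both bounds.
\end{proof}

For $t_{R,NR}$ one may replace $q$ by $\gcd(q,4\rad(q))$, which has the same prime divisors and the same real characters.

\begin{proof}[Proof of Theorem \ref{th:main}]
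Letting $X\to\infty$ in Corollary \ref{cor:rate} shows that $\delta_{q;a,b}$ exists and equals $\mu(0,\infty)$. This gives the first inequality. The second is trivial if $\varphi(q)^2>(\log X)^{1/A}$. Otherwise $\log q\ll\log\log X$, and it follows from Corollary \ref{cor:rate}.
\end{proof}

\subsection{Application to generalized Skewes' numbers}

Here it is more efficient to use only zeros of bounded height. We isolate them with a Fej\'er kernel, as in \cite[\S2]{La}. Theorem \ref{th:skewes} follows from the next proposition, applied to $t_{a,b}$, and to $t_{R,NR}$ with the modulus $\gcd(q,4\rad(q))$.

\begin{proposition}
Assume $\mathrm{GRH}$ and $\mathrm{ELI}_A(t)$, where $t$ need not be balanced. Then
\[
\log\log x(t)\ll_A(m\log q)^A\log(2m\log q).
\]
\end{proposition}

\begin{proof}
For large $T$, \eqref{eq:RvM} shows that the sum of $|\frac12+i\gamma|^{-1}$ over the ordinates $0<\gamma\le T/4$ of $L(s,\chi)$ is $\gg\log q_\chi\log T$. Fix $T\ge\max(4,T_A)$, depending only on $A$, such that this sum is at least $4+4\ord_{s=1/2}L(s,\chi)$ for every non-principal $\chi$. Let $N=N(T)\ll_Am\log q$ and $\Delta=c_AN^{-N^A}$.

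Let $\Omega\ge0$ be the convolution of $\prod_{n\le N}(1+\cos(\gamma_ny+\arg\beta_n))$ with the Fej\'er kernel whose Fourier transform is $\max(0,1-2|\omega|/T)$. Then $\|\Omega\|_1\le2^N$, and the frequencies of $\Omega$ lie in $[-T/2,T/2]$. Let $X\ge T$. By $\mathrm{ELI}_A(t)$, the non-zero frequencies of $\Omega E^{(X)}$ have modulus at least $\Delta$, and its constant term is
\[
\kappa+\frac12\sum_{\gamma_n\le T/2}\Bigl(1-\frac{2\gamma_n}T\Bigr)|\beta_n|\ge\kappa+\sum_\chi|\widehat t(\chi)|\bigl(2+2\ord_{s=1/2}L(s,\chi)\bigr)\ge\lambda .
\]
Since $\|E^{(X)}\|_1\ll\lambda(\log qX)^2$, Lemma \ref{lem:trunc} gives
\[
\Mm_{[\log2,X]}(\Omega E)\ge\lambda-O\Bigl(\frac{2^N\lambda(\log qX)^3}{\Delta\sqrt X}\Bigr).
\]
This is positive for $X=(2^NqT/\Delta)^C$, with $C$ a large constant. So $E(y)>0$ for some $y\in[\log 2,X]$, and $\log\log x(t)\le\log X$.
\end{proof}

\section{Optimality of the rate}\label{sec:sharp}

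We now prove Theorem \ref{th:sharp}. Zeros just above the height controlled by $\mathrm{ELI}_A$ can be gathered into clusters that stay in phase on $[0,X]$, and this increases the variance.

\subsection{Construction of the frequencies}

Since $t_{a,b}$ is balanced, there is a set $\mathcal Y$ of at least $m/12$ characters such that the numbers $\widehat t(\chi)$, $\chi\in\mathcal Y$, have modulus at least $1$ and lie in one closed quadrant. Let $T_*$ be an integer that is large in terms of $A$, and put
\[
T_1=\max(q^5,T_*),\qquad T_{j+1}=T_j^{20},\qquad X_j=\exp((mT_j)^A),\qquad X_0=1 .
\]
The \emph{clusters of level $j$} are the sets $C_k=\{n:\chi_n\in\mathcal Y,\ k\le\gamma_n<k+1\}$, for integers $T_j\le k<2T_j$. Let the $u_k$ and $u_n'$ be independent and uniform in $[0,1]$. Define
\[
\widetilde\gamma_n=\begin{cases}k+u_k+X_j^{-2}u_n'&\text{if $n$ lies in a cluster $C_k$ of level $j$},\\ \gamma_n+u_n'&\text{if $n$ lies in no cluster.}\end{cases}
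\]
Then $|\widetilde\gamma_n-\gamma_n|\le2$.

If an index $n\le2N$ lies in a cluster of level $j$, then $2N\ge N(T_j-1)\ge2mT_j$, so $X_j\le e^{N^A}$. Conditioning on all variables but one $u_n'$, we see that a given non-trivial integer combination of $\widetilde\gamma_1,\dots,\widetilde\gamma_{2N}$ has modulus less than $N^{-N^A}$ with probability at most $2e^{2N^A}N^{-N^A}$. There are at most $(2N+1)^{2N}$ combinations with coefficients bounded by $N$. As $A>1$, with probability at least $\frac34$ none of them is that small, for any $N\ge N_0(A)$. If $T$ is large and $N$ is the number of $\widetilde\gamma_n\le T$, then their indices are at most $N(T+2)\le2N(T-2)\le2N$. So $\mathrm{ELI}_A$ holds on this event, with $c_A=1$.

The \emph{reduced frequencies} of level $j$ are the $k+u_k$ with $T_j\le k<2T_j$, together with the $\widetilde\gamma_n$ such that $\gamma_n\le T_j^{10}$ and $n$ is in no cluster of level $j$. There are at most $T_j^{11}$ of them. Let $r_j=\lceil mT_j(\log T_j)^3\rceil$. By the same argument, they fail to be $(r_j,X_j^{-1/2})$-independent with probability at most
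\[
(2T_j^{11}+1)^{r_j}\cdot2X_{j-1}^2X_j^{-1/2}\le X_j^{-1/4}.
\]
These probabilities add up to at most $\frac14$. We fix an outcome for which $\mathrm{ELI}_A$ holds and the reduced frequencies of every level are independent in this sense.

\subsection{The error term}

Let $\widetilde\beta_n$ be the coefficients in \eqref{eq:series} formed with the $\widetilde\gamma_n$. By \eqref{eq:ms}, the series converges in mean square, uniformly over intervals of length at least $1$. Fix $j$, and write $T=T_j$ and $X=X_j$. For the clusters of level $j$, put
\[
z_k=\sum_{n\in C_k}\widetilde\beta_n,\qquad v^*=\frac12\sum_k|z_k|^2,\qquad v=\frac12\sum_k\sum_{n\in C_k}|\widetilde\beta_n|^2 .
\]
The choice of $\mathcal Y$ gives $|z_k|\asymp|C_k|/T$. Moreover, $|C_k|\ll m\log T$ and $\sum_k|C_k|\asymp mT\log T$. Thus $v\ll m(\log T)/T$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:var}
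v^*-v\asymp v^*\asymp m^2(\log T)^2/T .
\end{equation}

Let $\Phi(\xi)=e^{i\kappa\xi}\prod J_0(\xi|\widetilde\beta_n|)$, where the product is over the indices outside the clusters of level $j$. Twelve of these indices have $|\widetilde\beta_n|\gg1$, so $\Phi(\xi)\ll(1+|\xi|)^{-6}$. In particular, $\widetilde\mu$ has a density $f$ of class $C^2$. Let $\mu^*$ be the probability measure with Fourier transform $\Phi(\xi)\prod_kJ_0(\xi|z_k|)$. Its density is $O(1)$.

Discard the terms with $\gamma_n>T^{10}$, and replace $\widetilde\gamma_n$ by $k+u_k$ in the exponentials belonging to the clusters of level $j$. This changes the series by $O(T^{-3})$ in mean on $[\log2,X]$. The discarded terms of the random model are also $O(T^{-3})$ in mean. The remaining coefficients have total modulus $O(m(\log T)^2)$. By Lemma \ref{lem:moments}, for $|\xi|\le T$ the Fourier transforms of $\widetilde\mu_X$ and $\mu^*$ therefore differ by
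\[
O\bigl(|\xi|T^{-3}+\min(e^{-r_j},T|\xi|)\bigr).
\]
So \eqref{eq:esseen} gives $\dK(\widetilde\mu_X,\mu^*)\ll1/T$.

For all real $\xi$ we have $\prod_kJ_0(\xi|z_k|)=1-\frac12v^*\xi^2+O(v^{*2}\xi^4)$. The product of the $J_0(\xi|\widetilde\beta_n|)$ over the clusters of level $j$ has the same expansion, with $v$ in place of $v^*$. Hence
\[
\widehat{\mu^*}(\xi)=\Bigl(1-\frac{v^*-v}2\xi^2\Bigr)\widehat{\widetilde\mu}(\xi)+O\bigl(v^{*2}\xi^4|\Phi(\xi)|\bigr).
\]
As $T\ge q^5$, we have $v^{*2}\ll1/T$. Fourier inversion now gives, uniformly in $u$ and with an absolute implied constant,
\begin{equation}\label{eq:asymp}
\widetilde\mu_X(u,\infty)-\widetilde\mu(u,\infty)=-\frac{v^*-v}2f'(u)+O(1/T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
There are $\gg m$ indices with $|\widetilde\beta_n|\gg1$, and $|\widetilde\beta_n|\le8$ for all $n$. The variance $V$ of $\widetilde\mu$ satisfies $m\ll V\ll m\log q$.

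(1) Chebyshev's inequality gives $\max f\gg V^{-1/2}$. Since $f\ge0$ has integral $1$, we have $\max|f'|\ge(\max f)^2\gg1/(m\log T)$. By \eqref{eq:var} and \eqref{eq:asymp}, and because $T_*$ is large,
\[
\dK(\widetilde\mu_X,\widetilde\mu)\gg\frac{m\log T}T=\frac{m^2\log T}{(\log X)^{1/A}} .
\]
As $m\ge\varphi(q)/2$, this proves (1).

(2) Here $\kappa=-\varrho(q)$, which is $o(\sqrt V)$ as $q\to\infty$. With $P(\xi)=\prod_nJ_0(\xi|\widetilde\beta_n|)$, we have
\[
f'(0)=\frac1{2\pi}\int_\Rr\xi P(\xi)\sin(\kappa\xi)\,d\xi .
\]
For $|\xi|\le\frac18$ we have $0\le P(\xi)\le e^{-V\xi^2/2}$. For $|\xi|>\frac18$ we have $P(\xi)\ll e^{-cm}|\xi|^{-6}$, with $c>0$ absolute. For fixed $x$, $P(x/\sqrt V)\to e^{-x^2/2}$ as $q\to\infty$. By dominated convergence, $f'(0)\sim\kappa/\sqrt{2\pi V^3}$. So $f'(0)\ne0$ once $q$ is large enough. For such a fixed $q$, \eqref{eq:var} and \eqref{eq:asymp} show that the quantity in (2) is $\gg_q(\log T_j)^2$ as $j\to\infty$.
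\end{proof}

\end{document}
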